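\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{innerrep}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrep{\ref*{#1}}\innerrep}{\endinnerrep}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathrm{A}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\KVA}{\mathrm{KVA}}
\newcommand{\PVA}{\mathrm{PVA}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\hm}{\widehat{m}}
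\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Comm}{Comm}

\title{On Acylindrical Hyperbolicity and Decomposability\\ of Virtual Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Gavazzi proved that the virtual Artin group $\VA[\Gamma]$ of a connected Coxeter graph is directly indecomposable. We show that, for every finite connected $\Gamma$, this group is acylindrically hyperbolic and has no non-trivial finite normal subgroup. Among all countable graphs, acylindrical hyperbolicity holds exactly for the connected ones with a finite dominating set. For every connected $\Gamma$, we deduce that all finite index subgroups and all subnormal subgroups of $\VA[\Gamma]$ are indecomposable. We also prove that an irreducible Artin group is indecomposable if it has infinite rank or satisfies the $K(\pi,1)$ conjecture. Combined with the recently announced proof of that conjecture, this covers all irreducible Artin groups.

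\medskip
{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification.} 20F36, 20F65, 20F67.

\noindent\emph{Key words.} Virtual Artin groups, virtual braids, acylindrical hyperbolicity, direct decomposition, Artin groups, commensurators.}
\end{abstract}

\section*{Introduction}

A group $G$ is \textit{indecomposable} if, whenever $G=H\times K$, one of the two factors is trivial. This property is easily lost on passing to a subgroup. For instance, the braid group on $n\geq 3$ strands is indecomposable, whereas the pure braid group splits off its center. So one wants to know whether the indecomposability of a given group is inherited by its large subgroups, and whether it has a geometric cause. Acylindrical hyperbolicity \cite{Osi16} is a standard cause of this kind.

Direct decompositions of Coxeter groups were determined by Paris \cite{Par07}, by de Cornulier and de la Harpe \cite{CH07} and, in arbitrary rank, by Nuida \cite{Nui06}. Irreducible Artin groups of spherical type are indecomposable by \cite{Par04}. For general irreducible Artin groups the question is left open in \cite{Gav25}, and it is recorded as a conjecture in \cite{GM26}. For irreducible virtual Artin groups, indecomposability is the main theorem of Gavazzi's paper \cite{Gav25}. Our first purpose is to strengthen that theorem to acylindrical hyperbolicity, for exactly those graphs for which this is possible. Our second purpose is to treat classical Artin groups.

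Throughout, $\Gamma$ is a Coxeter graph on a non-empty countable set $S$, with Coxeter matrix $(m_{s,t})$. Thus $s$ and $t$ are adjacent when $3\leq m_{s,t}\leq\infty$. The \textit{Artin group} $\A[\Gamma]$ is given by generators $\sigma_s$, for $s\in S$, and the relations (VA1) below. The \textit{Coxeter group} $\W[\Gamma]$ is its quotient by the relations $\sigma_s^2=\id$, and we write $s$ for the image of $\sigma_s$. The graph is \textit{of spherical type} if $\W[\Gamma]$ is finite. The groups attached to $\Gamma$ are called \textit{irreducible} if $\Gamma$ is connected. Write $(a,b)_m$ for the alternating word $\cdots ab$ with $m$ letters.

\begin{defn*}[\cite{BPT23}]
The \textit{virtual Artin group} $\VA[\Gamma]$ has generators $\sigma_s$ and $\tau_s$, for $s\in S$. Its relations are $\tau_s^2=\id$ for all $s$ and, for all $s\neq t$ with $m=m_{s,t}<\infty$:
\begin{itemize}
\item[(VA1)] $(\sigma_s,\sigma_t)_m=(\sigma_t,\sigma_s)_m$;
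\item[(VA2)] $(\tau_s,\tau_t)_m=(\tau_t,\tau_s)_m$;
\item[(VA3)] $(\tau_s,\tau_t)_{m-1}\,\sigma_s=\sigma_r\,(\tau_s,\tau_t)_{m-1}$, with $r=s$ for $m$ even and $r=t$ for $m$ odd.
\end{itemize}
\end{defn*}

\noindent The graph $A_{n-1}$ gives Kauffman's virtual braid group on $n$ strands. A set $Z\subset S$ is \textit{dominating} if every vertex of $\Gamma$ belongs to $Z$ or is adjacent to a vertex of $Z$. Our main theorem is the following.

\begin{restated}{thm:main}
Let $\Gamma$ be a Coxeter graph. Then $\VA[\Gamma]$ is acylindrically hyperbolic if and only if $\Gamma$ is connected and has a finite dominating set. In this case $\VA[\Gamma]$ has no non-trivial finite normal subgroup.
\end{restated}

\noindent In particular, \textbf{every irreducible virtual Artin group of finite rank is acylindrically hyperbolic}, with no assumption on the labels. In infinite rank both behaviors occur: a star with infinitely many leaves satisfies the condition, and an infinite ray does not.

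A subgroup $H$ of $G$ is \textit{almost subnormal} if there is a finite chain of subgroups from $G$ down to $H$ in which each term is normal or of finite index in the previous one. It is \textit{commensurated} if $H\cap gHg^{-1}$ has finite index in $H$ for all $g\in G$. We obtain two extensions of Gavazzi's theorem. The first holds for every connected graph.

\begin{restated}{thm:subnormal}
Let $\Gamma$ be a connected Coxeter graph, and let $H$ be a non-trivial almost subnormal subgroup of $\VA[\Gamma]$. Then $H$ is indecomposable and its centralizer in $\VA[\Gamma]$ is trivial.
\end{restated}

\begin{restated}{thm:commensurated}
Let $\Gamma$ be a Coxeter graph. All infinite commensurated subgroups of $\VA[\Gamma]$ are indecomposable if and only if $\Gamma$ is connected and has a finite dominating set.
\end{restated}

\noindent Theorem \ref{thm:subnormal} was proved in \cite{Gav25} for two subgroups, namely $\VA[\Gamma]$ and the kernel $\KVA[\Gamma]$ recalled in Section \ref{sec:prelim}. It now applies to the pure virtual Artin group $\PVA[\Gamma]$ and to all subgroups of finite index. As a consequence, the results of \cite{Gav25} on automorphisms extend to isomorphisms between finite index subgroups (Corollary \ref{cor:comm}). For classical Artin groups we prove the following.

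\begin{restated}{thm:artin}
Let $\Gamma$ be a connected Coxeter graph that is not of spherical type. If $\Gamma$ is finite, assume that it satisfies the $K(\pi,1)$ conjecture. Then every finite index subgroup of $\A[\Gamma]$ is indecomposable.
\end{restated}

\noindent In infinite rank this is unconditional, and it removes the assumptions on $\infty$-labeled edges made in \cite[Section 2]{Gav25}. In finite rank, a proof of the $K(\pi,1)$ conjecture for all graphs is given in the recent preprint \cite{OAI26}. Granting that result, \textbf{every irreducible Artin group is indecomposable} (Corollary \ref{cor:artin}). No other statement of this paper depends on \cite{OAI26}. We do not prove the conjectured acylindrical hyperbolicity of non-spherical irreducible Artin groups.

The closest earlier work on the geometric side is due to Charney and Morris-Wright \cite{CMW19}. They prove that $\A[\Lambda]$ is acylindrically hyperbolic when $\Lambda$ is finite, has at least two vertices, and is connected through its $\infty$-labeled edges; see \cite{KO24} for a generalization. Gavazzi observed that $\KVA[\Gamma]$ is an Artin group whose graph has this last property. Hence $\KVA[\Gamma]$ is already known to be acylindrically hyperbolic when $\Gamma$ is of spherical type. This does not formally imply the same for $\VA[\Gamma]$, since the passage to finite extensions is itself a known problem \cite{MO19}. For all other $\Gamma$, the group $\KVA[\Gamma]$ is infinitely generated and has infinite index. Actions of virtual Artin groups on CAT(0) complexes are constructed in \cite{GM26,GP26}; we do not use them.

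We borrow several ideas. Our loxodromic element is the one used in \cite{CMW19}. The hyperbolic graph on which it acts is modeled on the star metric of Kim and Koberda \cite{KK14} and on Hagen's contact graph \cite{Hag14}. The use of opposite roots to produce $\infty$-labeled edges comes from \cite{Gav25}. The dimension count in the finite rank case of Theorem \ref{thm:artin} follows the strategy of Jankiewicz and Schreve \cite{JS23} for the center conjecture.

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:criterion} gives a criterion of acylindrical hyperbolicity for an Artin group of arbitrary rank extended by a group of graph automorphisms. In Section \ref{sec:va} we verify this criterion by means of the root system and prove Theorem \ref{thm:main}. Section \ref{sec:subgroups} deals with subgroups of $\VA[\Gamma]$, and Section \ref{sec:comm} with reducible graphs and commensurators. Section \ref{sec:artin}, on classical Artin groups, relies only on Section \ref{sec:prelim}.

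\section{Preliminaries}\label{sec:prelim}

For $X\subset S$, we denote by $\Gamma_X$ the full subgraph on $X$, and by $\A_X$ and $\W_X$ the subgroups of $\A[\Gamma]$ and $\W[\Gamma]$ generated by the elements indexed by $X$. We call $X$ \textit{connected} if $\Gamma_X$ is non-empty and connected. Commutators are $[a,b]=aba^{-1}b^{-1}$.

\subsection{Root systems and virtual Artin groups}

Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$, equipped with the symmetric bilinear form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{s,t})$, where $\pi/\infty=0$. The group $\W[\Gamma]$ acts faithfully on $V$, preserving the form, by $s(v)=v-2\langle v,\alpha_s\rangle\alpha_s$. The \textit{root system} is $\Phi=\{w(\alpha_s)\mid w\in \W[\Gamma],\ s\in S\}$. A root $\beta=w(\alpha_s)$ defines the reflection $r_\beta=wsw^{-1}$, which acts by $v\mapsto v-2\langle v,\beta\rangle\beta$. An element $u$ commutes with $r_\beta$ exactly when $u(\beta)=\pm\beta$.

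We use the following standard facts \cite{Bou68,Deo82}. Each root is \textit{positive} or \textit{negative}, meaning that its coordinates are all $\geq0$ or all $\leq 0$. An element $w$ sends only finitely many positive roots to negative roots, and if $w\neq\id$ then $w(\alpha_t)$ is negative for some $t\in S$. For $X\subset S$, set $\Pi_X=\{\alpha_s\mid s\in X\}$, let $V_X$ be the span of $\Pi_X$, and set $\Phi_X=\W_X(\Pi_X)$. Then $\W_X\cong\W[\Gamma_X]$ acts faithfully on $V_X$, and $w(v)-v\in V_X$ for all $w\in\W_X$ and $v\in V$.

\begin{lem}\label{lem:span}
Let $Y\subset S$ be connected, and let $U$ be a $\W_Y$-invariant subspace of $V$ that is not orthogonal to $V_Y$. Then $V_Y\subset U$.
\end{lem}
\begin{proof}
If $v\in U$, $s\in Y$ and $\langle v,\alpha_s\rangle\neq0$, then $\alpha_s$ is a multiple of $v-s(v)$, so it lies in $U$. This applies to at least one $s\in Y$. Taking $v=\alpha_s$, it then applies to every neighbor of $s$ in $Y$, and so on.
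\end{proof}

The \textit{root graph} $\hGamma$ is the Coxeter graph on $\Phi$ defined as follows. For $\beta\neq\gamma$, set $\hm_{\beta,\gamma}=m_{s,t}$ if $(\beta,\gamma)=(w(\alpha_s),w(\alpha_t))$ for some $w\in\W[\Gamma]$ and $s,t\in S$, and set $\hm_{\beta,\gamma}=\infty$ otherwise. The group $\W[\Gamma]$ acts on $\hGamma$ by label-preserving automorphisms. If $\beta\neq\gamma$ and $\hm_{\beta,\gamma}$ is finite, then $-1<\langle\beta,\gamma\rangle\leq 0$. Therefore, for distinct roots,
\begin{equation}\label{eq:sign}
\gamma=-\beta\quad\text{or}\quad\langle\beta,\gamma\rangle>0\qquad\Longrightarrow\qquad\hm_{\beta,\gamma}=\infty .
\end{equation}
We denote the standard generators of $\A[\hGamma]$ by $\delta_\beta$.

\begin{thm}[{\cite[Proposition 2.1 and Theorem 2.3]{BPT23}}]\label{thm:bpt}
The assignment $\sigma_s\mapsto\delta_{\alpha_s}$, $\tau_s\mapsto s$ defines an isomorphism $\VA[\Gamma]\cong\A[\hGamma]\rtimes\W[\Gamma]$, where $w\delta_\beta w^{-1}=\delta_{w(\beta)}$.
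\end{thm}

\noindent We identify the two groups. The normal subgroup $\A[\hGamma]$ is $\KVA[\Gamma]$. The group $\PVA[\Gamma]$ is the kernel of the homomorphism to $\W[\Gamma]$ that sends both $\sigma_s$ and $\tau_s$ to $s$.

\subsection{Parabolic subgroups and colored Artin groups}\label{subs:parabolic}

The results of this subsection are usually stated for finite graphs. They pass to countable graphs, because a word, or a derivation of an equality between two words, involves finitely many generators.

\begin{thm}\label{thm:parabolic}
Let $X,Y\subset S$.
\begin{enumerate}
\item[(a)] \textup{(Van der Lek \cite{Lek83})} The natural map $\A[\Gamma_X]\to\A_X$ is an isomorphism, and $\A_X\cap\A_Y=\A_{X\cap Y}$.
\item[(b)] \textup{(Charney--Paris \cite[Theorem 1.2]{CP14})} A word of minimal length in the letters $\sigma_s^{\pm1}$, $s\in S$, that represents an element of $\A_X$ contains only letters indexed by $X$.
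\end{enumerate}
\end{thm}

\noindent By (a), for each $g\in\A[\Gamma]$ there is a smallest set $X$ with $g\in\A_X$. We denote it by $\supp(g)$.

The \textit{colored Artin group} $\CA[\Gamma]$ is the kernel of the projection $\omega:\A[\Gamma]\to\W[\Gamma]$. We call $a\sigma_s^2a^{-1}$ a \textit{meridian with root} $\omega(a)(\alpha_s)$. The meridians generate $\CA[\Gamma]$.

We recall the retraction $p_X$ of Godelle and Paris \cite{GP12}, in the combinatorial form of \cite{CP14,BP23}. Consider the oriented graph with vertex set $\W[\Gamma]$ and an edge $u\to us$ for all $u\in\W[\Gamma]$ and $s\in S$. Let $u_0$ be the shortest element of the coset $\W_Xu$, and put $t=u_0su_0^{-1}$. The \textit{weight} of the edge $u\to us$ is $\sigma_t$ if $t\in X$, and $\id$ otherwise. A word in the letters $\sigma_s^{\pm1}$ defines a path starting at $\id$, in which negative letters cross edges backwards. Multiply the weights along this path, inverting those of the edges crossed backwards. By \cite[Proposition 2.3]{BP23}, this gives a well-defined map $p_X:\A[\Gamma]\to\A_X$, which is the identity on $\A_X$ and restricts to a homomorphism on $\CA[\Gamma]$.

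\begin{lem}\label{lem:meridian}
If $c$ is a meridian whose root $\beta$ is not in $V_X$, then $p_X(c)=\id$.
\end{lem}
\begin{proof}
Write $c=a\sigma_s^2a^{-1}$ and $u=\omega(a)$. The path of $a^{-1}$ retraces the path of $a$, so it is enough to see that the edges $u\to us$ and $us\to u$ have trivial weight. A non-trivial weight would imply that $r_\beta=usu^{-1}$ lies in $\W_X$. Then $2\beta=\beta-r_\beta(\beta)$ would lie in $V_X$.
\end{proof}

For finite $\Gamma$, the Salvetti complex has fundamental group $\A[\Gamma]$ and has one cell of dimension $|T|$ for each $T\subset S$ with $\W_T$ finite. The \textit{$K(\pi,1)$ conjecture} asserts that this complex is aspherical; see \cite{Par14}.

\subsection{Acylindrically hyperbolic groups}

Let $G$ act by isometries on a hyperbolic geodesic space with base point $o$. An element $g$ is \textit{loxodromic} if $k\mapsto g^k\cdot o$ is a quasi-isometric embedding of $\Z$. It is \textit{WPD} if for every $r\geq0$ there is $k\geq 1$ such that only finitely many $h\in G$ satisfy both $d(o,h\cdot o)\leq r$ and $d(g^k\cdot o,hg^k\cdot o)\leq r$. Neither notion depends on $o$. By \cite[Theorem 1.2]{Osi16}, a group is \textit{acylindrically hyperbolic} if and only if it is not virtually cyclic and has such an action with a loxodromic WPD element.

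A group $G$ is \textit{mixed identity free} if, for every non-trivial $u\in G*\langle z\rangle$, where $\langle z\rangle\cong\Z$, there is $g\in G$ such that the value $u(g)$ of $u$ at $z=g$ is non-trivial.

\begin{thm}[{\cite[Corollary 1.5 and Sections 6--7]{Osi16}, \cite[Corollary 1.7]{HO16}}]\label{thm:osin}
Let $G$ be a countable acylindrically hyperbolic group.
\begin{enumerate}
\item[(a)] Every infinite commensurated subgroup of $G$ is acylindrically hyperbolic.
\item[(b)] $G$ is not a direct product of two infinite groups.
\item[(c)] Every infinite normal subgroup of $G$ contains an element whose centralizer in $G$ is virtually cyclic.
\item[(d)] If $G$ has no non-trivial finite normal subgroup, then $G$ is mixed identity free.
\end{enumerate}
\end{thm}

\section{Infinity-connection and acylindrical hyperbolicity}\label{sec:criterion}

Following \cite{Gav25}, we call a Coxeter graph \textit{$\infty$-connected} if any two vertices are joined by a path of $\infty$-labeled edges. This section is devoted to the following criterion.

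\begin{thm}\label{thm:criterion}
Let $\Lambda$ be a Coxeter graph on a countable set $\Sigma$, and let $Q$ be a group acting on $\Lambda$ by label-preserving automorphisms. Suppose that there is a finite non-empty set $X\subset\Sigma$ such that:
\begin{enumerate}
\item[\textup{(C1)}] $\Lambda_X$ is $\infty$-connected;
\item[\textup{(C2)}] for every $y\in\Sigma$ there is $x\in X$ with $m_{x,y}=\infty$;
\item[\textup{(C3)}] the identity is the only element of $Q$ that fixes $X$ pointwise.
\end{enumerate}
Then $G=\A[\Lambda]\rtimes Q$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup.
\end{thm}

We keep these hypotheses until the end of the section. Write $B=\A[\Lambda]$, with standard generators $\delta_x$ and standard parabolic subgroups $B_Y$. For $x\in\Sigma$, set
\[
\lk(x)=\{y\neq x\mid m_{x,y}<\infty\},\qquad \st(x)=\lk(x)\cup\{x\}.
\]
Condition (C2) implies that $X\not\subset\st(y)$ for every $y\in\Sigma$, that $\bigcap_{x\in X}\lk(x)=\emptyset$, and that $|X|\geq2$.

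Let $\cC$ be the Cayley graph of $B$, with an oriented edge labeled $x$ from $b$ to $b\delta_x$. The group $G$ acts on $\cC$ by $(aq)\cdot b=a\,q(b)$, for $a,b\in B$ and $q\in Q$. This action preserves orientations, and $aq$ changes a label $x$ into $q(x)$. The stabilizer of the vertex $\id$ is $Q$. Let $\lambda:G\to\Z$ be the homomorphism that sends each $\delta_x$ to $1$ and $Q$ to $0$.

\subsection{A hyperbolic graph}

\begin{defn}
Let $x\in\Sigma$ and let $C$ be a left coset of $B_{\st(x)}$. The \textit{cut} of type $x$ with \textit{carrier} $C$ is the set $\cH$ of all edges of $\cC$ that are labeled $x$ and have their endpoints in $C$. The \textit{sectors} of $\cH$ are the connected components of the graph obtained from $\cC$ by deleting the edges of $\cH$.
\end{defn}

\noindent Each edge of $\cC$ belongs to exactly one cut.

\begin{lem}\label{lem:sectors}
Let $\cH$ be a cut of type $x$ with carrier $C$. Two vertices $b,b'\in C$ lie in the same sector of $\cH$ if and only if $b^{-1}b'\in B_{\lk(x)}$.
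\end{lem}
\begin{proof}
If $b^{-1}b'\in B_{\lk(x)}$, then $b$ and $b'$ are joined by a path without the label $x$. For the converse, the presentation of $B$ and Theorem \ref{thm:parabolic}(a) give
\[
B=B_{\st(x)}*_{B_{\lk(x)}}B_{\Sigma\setminus\{x\}}.
\]
Let $T$ be the Bass--Serre tree of this splitting \cite{Ser80}. Then $C$ is a vertex of $T$, and each $b\in B$ defines an edge $f(b)=bB_{\lk(x)}$ of $T$. Consider an edge of $\cC$ from $b$ to $b\delta_y$ that is not in $\cH$. The edges $f(b)$ and $f(b\delta_y)$ have a common vertex different from $C$: it is $bB_{\Sigma\setminus\{x\}}$ if $y\neq x$, and $bB_{\st(x)}$ if $y=x$. So the open edges $f(b)$, for $b$ in a given sector, all lie in one component of $T\setminus\{C\}$. Distinct cosets of $B_{\lk(x)}$ inside $C$ are distinct edges at the vertex $C$, and hence lie in distinct components.
\end{proof}

\begin{lem}\label{lem:geodesic}
If a geodesic of $\cC$ contains an edge of a cut $\cH$, then its endpoints lie in different sectors of $\cH$.
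\end{lem}
\begin{proof}
Let $x$ be the type of $\cH$. Consider the subpath that starts with the first edge in $\cH$ and ends with the last edge in $\cH$. Its endpoints $b,b'$ lie in the carrier. It is a geodesic containing the label $x$, so $b^{-1}b'\notin B_{\lk(x)}$ by Theorem \ref{thm:parabolic}(b). By Lemma \ref{lem:sectors}, the vertices $b$ and $b'$ lie in different sectors. These sectors contain the two endpoints of the whole geodesic.
\end{proof}

Let $\cY$ be the graph with vertex set $B$ in which distinct $b,b'$ are adjacent if $b^{-1}b'\in B_{\st(y)}$ for some $y\in\Sigma$. We write $d$ for its metric. The graph $\cY$ contains $\cC$, carriers have diameter at most $1$ in $\cY$, and $G$ acts on $\cY$ by automorphisms.

\begin{lem}\label{lem:crossing}
Let $\cH$ be a cut of type $x$ with carrier $C$. If $b,b'$ lie in different sectors of $\cH$ and $b^{-1}b'\in B_{\st(y)}$, then $x\in\st(y)$ and $d(b,C)\leq1$.
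\end{lem}
\begin{proof}
Join $b$ to $b'$ by a path of $\cC$ with labels in $\st(y)$. This path stays in $bB_{\st(y)}$, and it must contain an edge of $\cH$.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
The graph $\cY$ is hyperbolic.
\end{prop}
\begin{proof}
Let $b\neq b'$ be vertices, let $p$ be a geodesic of $\cC$ from $b$ to $b'$, and let $\eta$ be any path of $\cY$ from $b$ to $b'$. A vertex $v$ of $p$ is an endpoint of an edge of $p$; let $\cH$ be the cut containing that edge. By Lemma \ref{lem:geodesic}, two consecutive vertices of $\eta$ lie in different sectors of $\cH$. By Lemma \ref{lem:crossing}, they are within distance $1$ of the carrier, which contains $v$. Hence
\begin{equation}\label{eq:near}
\text{every vertex of $p$ is within distance $2$ of a vertex of $\eta$.}
\end{equation}
Now let $(b_0,\ldots,b_l)$ be a geodesic of $\cY$ from $b$ to $b'$. By \eqref{eq:near} applied to this geodesic, we can choose for each vertex $v$ of $p$ an index $i(v)$ with $d(v,b_{i(v)})\leq2$, taking $i(b)=0$ and $i(b')=l$. The indices of consecutive vertices of $p$ differ by at most $5$. So each $i\in\{0,\ldots,l\}$ differs by at most $2$ from some $i(v)$. Thus $b_i$ is within distance $4$ of $p$, and within distance $6$ of $\eta$. Taking for $\eta$ the union of the two other sides of a geodesic triangle, we see that triangles are uniformly slim.
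\end{proof}

\subsection{A loxodromic WPD element}

By (C1), there is a closed walk along $\infty$-labeled edges of $\Lambda_X$ that visits every vertex of $X$. It gives a sequence $(x_i)_{i\in\Z}$ in $X$, periodic with period $n\geq2$, such that $m_{x_i,x_{i+1}}=\infty$ for all $i$ and any $n$ consecutive terms exhaust $X$. Define vertices $v_i$, for $i\in\Z$, and an element $g\in B$ by
\[
v_0=\id,\qquad v_i=v_{i-1}\delta_{x_i},\qquad g=v_n=\delta_{x_1}\cdots\delta_{x_n}.
\]
Then $g^k\cdot v_i=v_{i+kn}$ and $\lambda(v_i)=i$. Let $\cH_i$ be the cut containing the edge from $v_{i-1}$ to $v_i$. Let $C_i$ be its carrier, and let $P_i$ be its sector containing $v_i$. By Lemma \ref{lem:sectors}, we have $v_{i-1}\notin P_i$ and
\begin{equation}\label{eq:gate}
C_i\cap P_i=v_iB_{\lk(x_i)}.
\end{equation}

\begin{lem}\label{lem:nested}
For all $i\in\Z$ we have $P_{i+1}\subset P_i$.
\end{lem}
\begin{proof}
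Since $x_{i+1}\notin\st(x_i)$, the carrier $C_i=v_iB_{\st(x_i)}$ lies in the sector of $\cH_{i+1}$ that contains $v_i$. So $P_{i+1}$ is disjoint from $C_i$. It is therefore a connected subgraph with no edge in $\cH_i$, and it lies in a single sector of $\cH_i$. It contains $v_{i+1}$, which is joined to $v_i$ by an edge labeled $x_{i+1}\neq x_i$. Hence this sector is $P_i$.
\end{proof}

Define the \textit{height} of a vertex $b$ by $\hgt(b)=\sup\{i\in\Z\mid b\in P_i\}$. By Lemma \ref{lem:nested}, we have $b\in P_i$ if and only if $i\leq\hgt(b)$. In particular, $\hgt(v_i)=i$.

\begin{lem}\label{lem:height}
\begin{enumerate}
\item[(a)] All heights are finite, and $|\hgt(b)-\hgt(b')|\leq n\,d(b,b')$ for all $b,b'\in B$. In particular, $g$ is loxodromic on $\cY$.
\item[(b)] If the endpoints of an edge of $\cC$ have different heights, then these heights are $i-1$ and $i$ for some $i$, and the edge belongs to $\cH_i$.
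\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $b^{-1}b'\in B_{\st(y)}$. The indices $i$ for which exactly one of $b,b'$ lies in $P_i$ form an interval of $\Z$. For each of them, $x_i\in\st(y)$ by Lemma \ref{lem:crossing}. Since $X\not\subset\st(y)$, this interval has fewer than $n$ elements. As $\cY$ is connected and $\hgt(\id)=0$, the first sentence of (a) follows. It gives $d(\id,g^k)\geq|k|$, so $g$ is loxodromic.

An edge with exactly one endpoint in $P_i$ belongs to $\cH_i$, and so has label $x_i$. This cannot happen for two consecutive values of $i$, which proves (b).
\end{proof}

The key point is that an element which moves two distant points of the line $(v_i)$ by a bounded amount must preserve that line exactly.

\begin{prop}\label{prop:rigid}
Let $r\geq 0$ be an integer, and set $k=4nr+1$. Let $E_r$ be the set of those $h\in G$ such that $d(v_0,h\cdot v_0)\leq r$ and $d(v_{kn},h\cdot v_{kn})\leq r$. Every $h\in E_r$ satisfies $|\lambda(h)|\leq nr$ and $h\cdot v_j=v_{j+\lambda(h)}$ for all $j\in\Z$. Moreover, $\lambda$ is injective on $E_r$.
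\end{prop}
\begin{proof}
Set $D=nr$ and $N=kn$. Take $h\in E_r$, let $q$ be its image in $Q$, and put $v'_j=h\cdot v_j$. Thus $v'_j=v'_{j-1}\delta_{q(x_j)}$. By Lemma \ref{lem:height}(a), we have $\hgt(v'_0)\leq D$ and $\hgt(v'_N)\geq N-D$. By Lemma \ref{lem:height}(b), each of the $N$ edges of the path $v'_0,\ldots,v'_N$ raises the height by at most $1$. So at most $2D$ of them fail to raise it. Since $N-2D\geq n(2D+1)$, there are $n$ consecutive edges that all raise the height. In other words, there are integers $a$ and $c$ such that
\[
\hgt(v'_j)=j+c\qquad\text{for } a\leq j\leq a+n.
\]
Let $a<j\leq a+n$. By Lemma \ref{lem:height}(b), the edge from $v'_{j-1}$ to $v'_j$ belongs to $\cH_{j+c}$. This has two consequences. First, $q(x_j)=x_{j+c}$, and by periodicity this equality then holds for all $j\in\Z$. Second, $v'_j\in C_{j+c}\cap P_{j+c}$. Put $u_j=v_{j+c}^{-1}v'_j$ for all $j\in\Z$. Using \eqref{eq:gate}, we obtain for $a<j\leq a+n$ that
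\[
\supp(u_j)\subset\lk(x_{j+c})\qquad\text{and}\qquad u_j=\delta_{x_{j+c}}^{-1}\,u_{j-1}\,\delta_{x_{j+c}}.
\]
The second relation gives $\supp(u_j)\subset\supp(u_{j-1})\cup\{x_{j+c}\}$, and the first gives $x_{j+c}\notin\supp(u_j)$. So $\supp(u_j)\subset\supp(u_{j-1})$ in this range, and
\[
\supp(u_{a+n})\subset\bigcap_{j=a+1}^{a+n}\lk(x_{j+c})=\bigcap_{x\in X}\lk(x)=\emptyset.
\]
Hence $v'_j=v_{j+c}$ for $j=a+n$. Since $q(x_j)=x_{j+c}$ for all $j$, the equality $v'_j=v_{j+c}$ propagates to all $j\in\Z$. For $j=0$ it gives $\lambda(h)=\lambda(v'_0)=c$ and $|c|=|\hgt(v'_0)|\leq D$.

Finally, let $h,h'\in E_r$ satisfy $\lambda(h)=\lambda(h')$. Then $h^{-1}h'$ fixes every $v_j$. It fixes $v_0$, so it lies in $Q$, and it fixes every label $x_j$. By (C3), it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The graph $\cY$ is hyperbolic by Proposition \ref{prop:hyperbolic}, and $g$ is loxodromic by Lemma \ref{lem:height}. By Proposition \ref{prop:rigid}, the set $E_r$ has at most $2nr+1$ elements, so $g$ is WPD. The group $G$ is not virtually cyclic, because $\delta_{x_1}$ and $\delta_{x_2}$ generate a free group of rank two. Hence $G$ is acylindrically hyperbolic.

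Let $F$ be a finite normal subgroup of $G$, and let $r$ be the maximum of $d(v_0,h\cdot v_0)$ over $h\in F$. For $h\in F$ and any $k$, we have $d(v_{kn},h\cdot v_{kn})=d(v_0,g^{-k}hg^k\cdot v_0)\leq r$. So $F\subset E_r$. The homomorphism $\lambda$ vanishes on $F$ and is injective on $E_r$, hence $F$ is trivial.
\end{proof}

\section{Acylindrical hyperbolicity of \texorpdfstring{$\VA[\Gamma]$}{VA}}\label{sec:va}

We now apply the criterion to the root graph.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a Coxeter graph. Then $\VA[\Gamma]$ is acylindrically hyperbolic if and only if $\Gamma$ is connected and has a finite dominating set. In this case $\VA[\Gamma]$ has no non-trivial finite normal subgroup.
\end{thm}

For $Y\subset S$, let $\VA_Y$ be the subgroup of $\VA[\Gamma]$ generated by the $\sigma_s$ and $\tau_s$ with $s\in Y$. By Theorems \ref{thm:bpt} and \ref{thm:parabolic}(a),
\[
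\VA_Y=\A[\hGamma_{\Phi_Y}]\rtimes\W_Y.
\]

\begin{prop}\label{prop:base}
Let $Z\subset Y\subset S$, with $Z$ finite and connected. Suppose that the identity is the only element of $\W_Y$ fixing $\Pi_Z$ pointwise. Then $\VA_Y$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup. In particular, this conclusion holds whenever $Y$ is finite and connected.
\end{prop}
\begin{proof}
We apply Theorem \ref{thm:criterion} with $\Lambda=\hGamma_{\Phi_Y}$, $Q=\W_Y$ and $X=\Pi_Z\cup(-\Pi_Z)$. Condition (C3) holds by hypothesis.

By \eqref{eq:sign}, each $\alpha_s$ is joined to $-\alpha_s$ by an $\infty$-labeled edge. If $s,t\in Z$ are adjacent in $\Gamma$, then $\langle\alpha_s,-\alpha_t\rangle>0$, so $\alpha_s$ is also joined to $-\alpha_t$ by such an edge. As $Z$ is connected, (C1) holds.

Let $\gamma\in\Phi_Y$. If $\gamma\in X$, then $-\gamma\in X$ and $\hm_{\gamma,-\gamma}=\infty$. Suppose that $\gamma\notin X$. The reflection $r_\gamma\in\W_Y$ does not fix $\Pi_Z$ pointwise, so $\gamma$ is not orthogonal to $\Pi_Z$. Hence $\langle\gamma,x\rangle>0$ for some $x\in X$, and $\hm_{\gamma,x}=\infty$ by \eqref{eq:sign}. This proves (C2).

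For the last statement take $Z=Y$, and recall that $\W_Y$ acts faithfully on $V_Y$.
\end{proof}

\noindent This settles the case of finite graphs. For infinite graphs we need one more fact on Coxeter groups.

\begin{lem}\label{lem:dominating}
Let $Z\subset S$ be connected and dominating, with $\W_Z$ infinite. Then the identity is the only element of $\W[\Gamma]$ that fixes $\Pi_Z$ pointwise.
\end{lem}
\begin{proof}
Suppose that $w\neq\id$ fixes $\Pi_Z$ pointwise, and choose $t\in S$ such that $w(\alpha_t)$ is negative. Then $t\notin Z$, so $t$ is adjacent to a vertex of $Z$. Since $w(V_Z)=V_Z$, the root $w(\alpha_t)$ is not in $V_Z$. It therefore has a strictly negative coordinate outside $Z$.

Let $O$ be the $\W_Z$-orbit of $\alpha_t$. Each root in $O$ has the form $\alpha_t+v$ with $v\in V_Z$, so it is positive. Its image $w(\alpha_t)+v$ has a strictly negative coordinate, so it is negative. Hence $O$ is finite. By Lemma \ref{lem:span}, the span of $O$ contains $V_Z$. Thus the infinite group $\W_Z$ acts faithfully on the finite set $O$, a contradiction.
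\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Gamma$ is connected and has a finite dominating set $Z$. If $\Gamma$ is finite, apply Proposition \ref{prop:base} with $Y=S$. If $\Gamma$ is infinite, some vertex of $Z$ has infinitely many neighbors. We enlarge $Z$ to a finite connected set that contains four of them. It is still dominating. Moreover $\W_Z$ is infinite, because no graph of spherical type has a vertex of valence at least four. Lemma \ref{lem:dominating} and Proposition \ref{prop:base}, with $Y=S$, give the result.

If $\Gamma$ is disconnected, then $\VA[\Gamma]$ is a direct product of two infinite groups. By Theorem \ref{thm:osin}(b), it is not acylindrically hyperbolic. Finally, suppose that $\Gamma$ has no finite dominating set. Any $h\in\VA[\Gamma]$ lies in $\VA_Z$ for some finite $Z$, and there is $t\notin Z$ with $m_{s,t}=2$ for all $s\in Z$. By the defining relations, $h$ commutes with $\sigma_t$ and $\tau_t$. So its centralizer contains $\langle\delta_{\alpha_t},\delta_{-\alpha_t}\rangle$, which is free of rank two. By Theorem \ref{thm:osin}(c), $\VA[\Gamma]$ is not acylindrically hyperbolic.
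\end{proof}

\section{Indecomposability of subgroups of \texorpdfstring{$\VA[\Gamma]$}{VA}}\label{sec:subgroups}

\subsection{Almost subnormal subgroups}

\begin{thm}\label{thm:subnormal}
Let $\Gamma$ be a connected Coxeter graph, and let $H$ be a non-trivial almost subnormal subgroup of $\VA[\Gamma]$. Then $H$ is indecomposable and its centralizer in $\VA[\Gamma]$ is trivial.
\end{thm}

Acylindrical hyperbolicity can fail for infinite graphs, so we work with a consequence of it that survives increasing unions.

\begin{prop}\label{prop:mif}
If $\Gamma$ is connected, then $\VA[\Gamma]$ is mixed identity free.
\end{prop}
\begin{proof}
A non-trivial element $u$ of $\VA[\Gamma]*\langle z\rangle$ lies in $\VA_Y*\langle z\rangle$ for some finite connected $Y\subset S$. By Proposition \ref{prop:base} and Theorem \ref{thm:osin}(d), there is $g\in\VA_Y$ with $u(g)\neq\id$.
\end{proof}

The next lemma is in the spirit of \cite[Section 5]{HO16}.

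\begin{lem}\label{lem:mif}
In a mixed identity free group $G$, every non-trivial almost subnormal subgroup $H$ has trivial centralizer.
\end{lem}
\begin{proof}
Call $u\in G*\langle z\rangle$ \textit{good} if no non-zero power of $u$ lies in $G$. The element $z$ is good, and non-zero powers of good elements are good. We claim that $[a,u]$ is good whenever $u$ is good and $a\in G\setminus\{\id\}$. Write $u=g_0u'g_1$, where $g_0,g_1\in G$ and $u'$ is a reduced word that begins and ends with a power of $z$. Then $[a,u]$ is conjugate to
\[
(g_0^{-1}ag_0)\,u'\,(g_1a^{-1}g_1^{-1})\,u'^{-1}.
\]
This word is cyclically reduced of length at least four, which proves the claim.

Let $G=H_0\geq H_1\geq\cdots\geq H_l=H$ be a chain as in the definition. We construct good elements $u_i$ with $u_i(g)\in H_i$ for all $g\in G$. Take $u_0=z$. If $H_{i+1}$ has finite index $m$ in $H_i$, take $u_{i+1}=u_i^{m!}$. If $H_{i+1}$ is normal in $H_i$, choose $a\in H_{i+1}\setminus\{\id\}$ and take $u_{i+1}=[a,u_i]$.

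If some $c\neq\id$ centralized $H$, then $[c,u_l]$ would be a non-trivial element of $G*\langle z\rangle$ all of whose values are trivial. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subnormal}]
The centralizer of $H$ is trivial by Proposition \ref{prop:mif} and Lemma \ref{lem:mif}. If $H=H_1\times H_2$ with $H_1$ non-trivial, then $H_1$ is also almost subnormal. Its centralizer contains $H_2$, so $H_2$ is trivial.
\end{proof}

\begin{cor}
If $\Gamma$ is connected, then the groups $\VA[\Gamma]$, $\KVA[\Gamma]$ and $\PVA[\Gamma]$, and all their finite index subgroups, are indecomposable and have trivial center. This applies in particular to the virtual braid groups and the pure virtual braid groups on $n\geq2$ strands.
\end{cor}

\subsection{Commensurated subgroups}

\begin{thm}\label{thm:commensurated}
Let $\Gamma$ be a Coxeter graph. All infinite commensurated subgroups of $\VA[\Gamma]$ are indecomposable if and only if $\Gamma$ is connected and has a finite dominating set.
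\end{thm}
\begin{proof}
Suppose that $\Gamma$ is connected and has a finite dominating set, so that Theorem \ref{thm:main} applies. Let $H=H_1\times H_2$ be an infinite commensurated subgroup with both factors non-trivial. By Theorem \ref{thm:osin}(a) and (b), $H$ is acylindrically hyperbolic and one factor, say $H_1$, is finite. Let $N$ be the subgroup formed by the elements of $\VA[\Gamma]$ that centralize some finite index subgroup of $H$. It is normal because $H$ is commensurated. It contains $H_1$, so it is non-trivial, and hence infinite. By Theorem \ref{thm:osin}(c), some element of $N$ has a virtually cyclic centralizer. Then $H$ is virtually cyclic, a contradiction.

If $\Gamma$ is disconnected, then $\VA[\Gamma]$ itself is decomposable. Suppose that $\Gamma$ has no finite dominating set, and write $S=\{s_1,s_2,\ldots\}$. Choose inductively a vertex $t_i$ that is neither equal nor adjacent to any of $s_1,\ldots,s_i,t_1,\ldots,t_{i-1}$. The elements $\tau_{t_i}$ generate an infinite direct sum $H$ of groups of order two. The generators $\sigma_{s_j}$ and $\tau_{s_j}$ commute with $\tau_{t_i}$ for all $i\geq j$, so they centralize a finite index subgroup of $H$. Hence $H$ is commensurated, infinite and decomposable.
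\end{proof}

\section{Commensurator group}\label{sec:comm}

Let $\Gamma_i$, for $i\in I$, be the connected components of $\Gamma$. Then $\VA[\Gamma]$ is the restricted direct product of the groups $\VA[\Gamma_i]$, and we write $\pr_i$ for the projections. The next theorem says that all direct decompositions of almost subnormal subgroups come from this one. The case $H=\VA[\Gamma]$, with $I$ finite, is proved in \cite[Section 6]{Gav25}.

\begin{thm}\label{thm:remak}
Let $H=H_1\times\cdots\times H_l$ be an almost subnormal subgroup of $\VA[\Gamma]$. Then the sets $I_j=\{i\in I\mid\pr_i(H_j)\neq\{\id\}\}$ are pairwise disjoint, and $H_j=H\cap\bigoplus_{i\in I_j}\VA[\Gamma_i]$ for all $j$.
\end{thm}
\begin{proof}
Fix $i\in I$. The subgroups $\pr_i(H_j)$ are almost subnormal in $\VA[\Gamma_i]$, and they commute pairwise. By Theorem \ref{thm:subnormal}, at most one of them is non-trivial. So the sets $I_j$ are disjoint. Each $H_j$ is contained in $\bigoplus_{i\in I_j}\VA[\Gamma_i]$. By disjointness, an element $h_1\cdots h_l$ of $H$ lies in this subgroup only if $h_{j'}=\id$ for all $j'\neq j$.
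\end{proof}

The \textit{abstract commensurator} $\Comm(G)$ is the group of isomorphisms between finite index subgroups of $G$, where two isomorphisms are identified if they agree on a subgroup of finite index.

\begin{cor}\label{cor:comm}
Let $\Gamma$ and $\Gamma'$ have connected components $\Gamma_1,\ldots,\Gamma_k$ and $\Gamma'_1,\ldots,\Gamma'_{k'}$. Let $\varphi:H\to H'$ be an isomorphism between finite index subgroups of $\VA[\Gamma]$ and $\VA[\Gamma']$. Then $k=k'$, and there is a permutation $\psi$ such that
\[
\varphi(H\cap\VA[\Gamma_i])=H'\cap\VA[\Gamma'_{\psi(i)}]\qquad\text{for all }i.
\]
Consequently, $\prod_{i}\Comm(\VA[\Gamma_i])$ is a normal subgroup of finite index in $\Comm(\VA[\Gamma])$.
\end{cor}
\begin{proof}
Set $N_i=H\cap\VA[\Gamma_i]$ and $N'_j=H'\cap\VA[\Gamma'_j]$. These groups are non-trivial, and $\varphi(N_1)\times\cdots\times\varphi(N_k)$ has finite index in $\VA[\Gamma']$. Theorem \ref{thm:remak} attaches to this decomposition $k$ disjoint non-empty subsets of $\{1,\ldots,k'\}$, so $k\leq k'$. By symmetry $k=k'$, and the subsets are singletons. Thus $\varphi(N_i)\subset N'_{\psi(i)}$ for some permutation $\psi$. Likewise $\varphi^{-1}(N'_j)\subset N_{\psi'(j)}$ for some permutation $\psi'$. It follows that $\psi'=\psi^{-1}$ and that the inclusions are equalities.

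For $\Gamma'=\Gamma$, the assignment $\varphi\mapsto\psi$ defines a homomorphism $\Comm(\VA[\Gamma])\to\mathfrak{S}_k$. Restricting to $N_1\times\cdots\times N_k$ shows that its kernel is $\prod_i\Comm(\VA[\Gamma_i])$.
\end{proof}

\section{Indecomposability of \texorpdfstring{$\A[\Gamma]$}{A}}\label{sec:artin}

\begin{thm}\label{thm:artin}
Let $\Gamma$ be a connected Coxeter graph that is not of spherical type. If $\Gamma$ is finite, assume that it satisfies the $K(\pi,1)$ conjecture. Then every finite index subgroup of $\A[\Gamma]$ is indecomposable.
\end{thm}

Until the end of the proof, $\Gamma$ is connected and not of spherical type, $\W=\W[\Gamma]$, and $G=H\times K$ is a finite index subgroup of $\A[\Gamma]$. We first show that one factor lies in $\CA[\Gamma]$. We then show that this factor is trivial, by separate arguments in finite and in infinite rank.

\subsection{Reduction to the colored Artin group}

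Let $R$ be the set of reflections of $\W$, on which $\W$ acts by conjugation. Let $\Z[R]$ be the corresponding permutation module, with basis $(e_r)_{r\in R}$. We use the following classical construction, which goes back to Tits \cite{Tit66}. The assignment $\sigma_s\mapsto(e_s,s)$ defines a homomorphism $\A[\Gamma]\to\Z[R]\rtimes\W$. Indeed, both sides of the relation (VA1) are sent to the pair formed by the sum of the $e_r$ over the reflections of $\W_{\{s,t\}}$ and the longest element of $\W_{\{s,t\}}$. By restriction we obtain a homomorphism $\theta:\CA[\Gamma]\to\Z[R]$ such that
\begin{equation}\label{eq:theta}
\theta(\sigma_s^2)=2e_s,\qquad\theta(aca^{-1})=\omega(a)\,\theta(c)\qquad\text{for }a\in\A[\Gamma],\ c\in\CA[\Gamma].
\end{equation}

\begin{lem}\label{lem:coxeter}
\begin{enumerate}
\item[(a)] All orbits in $R$ of a finite index subgroup of $\W$ are infinite.
\item[(b)] The identity is the only element of $\W$ that fixes $R$ pointwise.
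\item[(c)] If $\Phi\subset V_1\cup V_2$ for two subspaces $V_1,V_2$ of $V$, then $V_1=V$ or $V_2=V$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Otherwise some root has a finite $\W$-orbit. This orbit spans $V$ by Lemma \ref{lem:span}, so $\W$ acts faithfully on it and is finite.

(b) Such an element sends each $\alpha_s$ to $\pm\alpha_s$. It preserves the form and $\Gamma$ is connected, so the sign does not depend on $s$. The sign cannot be negative, since there are infinitely many positive roots.

(c) Suppose that $V_2\neq V$, and let $U\subset V_1$ be the span of the non-empty set $\Phi\setminus V_2$. If $\gamma\in\Phi\cap V_2$, then $r_\gamma$ preserves $\Phi\setminus V_2$, and hence $U$. If $\gamma\in\Phi\setminus V_2$, then $\gamma\in U$, so again $r_\gamma$ preserves $U$. Thus $U$ is $\W$-invariant and contains a root. By Lemma \ref{lem:span}, $U=V$.
\end{proof}

\begin{prop}\label{prop:colored}
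Up to exchanging $H$ and $K$, we have $K\subset\CA[\Gamma]$, and $\omega(H)$ has finite index in $\W$.
\end{prop}
\begin{proof}
Let $r\in R$. A suitable power $c$ of a meridian lies in $G$ and satisfies $\theta(c)=me_r$ with $m\neq0$. Take $h\in H$ and $k\in K$. The commutator $[h,c]$ lies in $H\cap\CA[\Gamma]$, so it commutes with $k$. By \eqref{eq:theta}, $\omega(k)$ fixes the vector
\[
\theta([h,c])=m\,(\omega(h)e_r-e_r).
\]
If $\omega(h)$ moves $r$, this forces $\omega(k)$ to fix $r$. So every reflection is fixed by all of $\omega(H)$ or by all of $\omega(K)$.

By Lemma \ref{lem:coxeter}(c), after possibly exchanging the factors, $V$ is spanned by roots $\beta$ such that $\omega(K)$ fixes $r_\beta$. The group $\omega(K)$ acts on each of these roots by signs. Every vector is a finite linear combination of them, so all orbits of $\omega(K)$ in $V$, and hence in $R$, are finite. A reflection fixed by $\omega(H)$ would then have a finite orbit under $\omega(G)=\omega(K)\omega(H)$, contrary to Lemma \ref{lem:coxeter}(a). So every reflection is fixed by $\omega(K)$, and $\omega(K)$ is trivial by Lemma \ref{lem:coxeter}(b). Finally, $\omega(H)=\omega(G)$ has finite index in $\W$.
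\end{proof}

\noindent From now on the factors are named as in Proposition \ref{prop:colored}. It remains to prove that $K$ is trivial.

\subsection{Finitely generated case}

\begin{proof}[Proof of Theorem \ref{thm:artin} for $\Gamma$ finite]
For $k\in K$, the vector $\theta(k)$ has finite support and is fixed by $\omega(H)$. By Lemma \ref{lem:coxeter}(a), it is zero. Thus $K\subset\ker\theta$.

Let $n$ be the largest cardinality of a set $T\subset S$ with $\W_T$ finite. By hypothesis, $\A[\Gamma]$ has a classifying space of dimension $n$. So it is torsion-free and contains no copy of $\Z^{n+1}$.

Choose $T_1\subset\cdots\subset T_n$ with $|T_i|=i$ and $\W_{T_n}$ finite. Let $\Delta_i\in\A_{T_i}$ be the positive lift of a reduced expression of the longest element of $\W_{T_i}$. The element $\Delta_i^2$ is central in $\A_{T_i}$ by \cite{BS72}, so $\Delta_1^2,\ldots,\Delta_n^2$ generate an abelian subgroup $L$ of $\CA[\Gamma]$. The inversions of the longest element of $\W_{T_i}$ are all the reflections of $\W_{T_i}$, so
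\[
\theta(\Delta_i^2)=2\sum_{r\in R\cap\W_{T_i}}e_r.
\]
These $n$ vectors are linearly independent. Hence $L\cong\Z^n$, and $\theta$ is injective on $L$.

Let $\pr_H:G\to H$ be the projection. Each $l\in L\cap G$ differs from $\pr_H(l)$ by an element of $K\subset\ker\theta$. So $\pr_H(l)\in\CA[\Gamma]$ and $\theta(\pr_H(l))=\theta(l)$. Therefore $\pr_H$ is injective on $L\cap G\cong\Z^n$. If $K$ contained an element $k\neq\id$, then $\pr_H(L\cap G)\times\langle k\rangle$ would be isomorphic to $\Z^{n+1}$. Hence $K$ is trivial.
\end{proof}

\subsection{Infinitely generated case}

Here the dimension count is replaced by the fact that any finite set of roots can be moved out of a subspace of finite rank.

\begin{lem}\label{lem:escape}
Suppose that $\Gamma$ is infinite. Let $X\subset S$ and $F\subset\Phi$ be finite, and let $\W_0$ be a finite index subgroup of $\W$. Then there is $w\in\W_0$ with $w(F)\cap V_X=\emptyset$.
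\end{lem}
\begin{proof}
Assume first that $\W_0=\W$. Replacing $F$ by a translate, we may suppose that $|F\cap V_X|\leq|w(F)\cap V_X|$ for all $w\in\W$. Suppose that there is $\beta\in F\cap V_X$. Choose a finite connected $Y\supset X$ with $F\subset V_Y$, and a vertex $t\notin Y$ adjacent to $Y$. By Lemma \ref{lem:span}, the $\W_Y$-orbit of $\beta$ spans $V_Y$. So there is $u\in\W_Y$ with $\langle u(\beta),\alpha_t\rangle\neq0$. The root $\rho=u^{-1}(\alpha_t)$ is not in $V_Y$, and $\langle\beta,\rho\rangle\neq0$. Each $\gamma\in F$ is either fixed by $r_\rho$ or sent outside $V_Y$, and the second case occurs for $\beta$. Hence $|r_\rho(F)\cap V_X|<|F\cap V_X|$, a contradiction.

In general, choose a finite set $E\subset\W$ such that $wE$ meets $\W_0$ for every $w\in\W$. The first case, applied to $\bigcup_{v\in E}v(F)$, gives $w\in\W$ with $wv(F)\cap V_X=\emptyset$ for all $v\in E$. One of the elements $wv$ lies in $\W_0$.
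\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:artin} for $\Gamma$ infinite]
Let $k\in K$, and let $X=\supp(k)$, which is finite. Since $k\in\CA[\Gamma]$, it is a product of meridians and inverses of meridians, with roots in some finite set $F$. By Lemma \ref{lem:escape}, there is $h\in H$ with $\omega(h)(F)\cap V_X=\emptyset$. Then $hkh^{-1}$ is a product of meridians and inverses of meridians whose roots lie outside $V_X$. Since $h$ commutes with $k$, Lemma \ref{lem:meridian} gives
\[
k=p_X(k)=p_X(hkh^{-1})=\id.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:artin}
Assume the main theorem of \cite{OAI26}, which states that the Salvetti complex of every finite Coxeter graph is aspherical. Then $\A[\Gamma]$ is indecomposable for every connected Coxeter graph $\Gamma$.
\end{cor}
\begin{proof}
If $\Gamma$ is of spherical type, this is proved in \cite{Par04}. Otherwise, apply Theorem \ref{thm:artin}.
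\end{proof}

\begin{rmk}
Spherical type has to be excluded from Theorem \ref{thm:artin}, as the pure braid groups show. In finite rank, the proof uses only two consequences of the $K(\pi,1)$ conjecture: that $\A[\Gamma]$ is torsion-free, and that it contains no $\Z^{n+1}$, with $n$ as above.
\end{rmk}

\begin{thebibliography}{CMW19}

\bibitem[BPT23]{BPT23} P. Bellingeri, L. Paris and A.-L. Thiel, \emph{Virtual Artin groups}, Proc. Lond. Math. Soc. (3) 126 (2023), 192--215.

\bibitem[BP23]{BP23} M. A. Blufstein and L. Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. 151 (2023), 1519--1526.

\bibitem[Bou68]{Bou68} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[BS72]{BS72} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem[CMW19]{CMW19} R. Charney and R. Morris-Wright, \emph{Artin groups of infinite type: trivial centers and acylindrical hyperbolicity}, Proc. Amer. Math. Soc. 147 (2019), 3675--3689.

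\bibitem[CP14]{CP14} R. Charney and L. Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. 46 (2014), 1248--1255.

\bibitem[CH07]{CH07} Y. de Cornulier and P. de la Harpe, \emph{D\'ecompositions de groupes par produit direct et groupes de Coxeter}, in: Geometric group theory, Trends Math., Birkh\"auser, 2007.

\bibitem[Deo82]{Deo82} V. V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982), 611--630.

\bibitem[GP26]{GP26} J. G\'alvez Mateos and L. Paris, \emph{A cube complex for virtual Artin groups}, arXiv:2607.24840.

\bibitem[Gav25]{Gav25} F. Gavazzi, \emph{On decomposability of virtual Artin groups}, arXiv:2503.16386.

\bibitem[GM26]{GM26} F. Gavazzi and A. Martin, \emph{A Deligne complex for virtual Artin groups}, arXiv:2607.24367.

\bibitem[GP12]{GP12} E. Godelle and L. Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012), 1339--1364.

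\bibitem[Hag14]{Hag14} M. F. Hagen, \emph{Weak hyperbolicity of cube complexes and quasi-arboreal groups}, J. Topol. 7 (2014), 385--418.

\bibitem[HO16]{HO16} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. 216 (2016), 307--353.

\bibitem[JS23]{JS23} K. Jankiewicz and K. Schreve, \emph{The $K(\pi,1)$-conjecture implies the center conjecture for Artin groups}, J. Algebra 615 (2023), 455--463.

\bibitem[KO24]{KO24} M. Kato and S. Oguni, \emph{Acylindrical hyperbolicity and the centers of Artin groups that are not free of infinity}, arXiv:2406.09432.

\bibitem[KK14]{KK14} S.-h. Kim and T. Koberda, \emph{The geometry of the curve graph of a right-angled Artin group}, Internat. J. Algebra Comput. 24 (2014), 121--169.

\bibitem[Lek83]{Lek83} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

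\bibitem[MO19]{MO19} A. Minasyan and D. Osin, \emph{Correction to: Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 373 (2019), 895--900.

\bibitem[Nui06]{Nui06} K. Nuida, \emph{On the direct indecomposability of infinite irreducible Coxeter groups and the isomorphism problem of Coxeter groups}, Comm. Algebra 34 (2006), 2559--2595.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[Osi16]{Osi16} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem[Par04]{Par04} L. Paris, \emph{Artin groups of spherical type up to isomorphism}, J. Algebra 281 (2004), 666--678.

\bibitem[Par07]{Par07} L. Paris, \emph{Irreducible Coxeter groups}, Internat. J. Algebra Comput. 17 (2007), 427--447.

\bibitem[Par14]{Par14} L. Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. (6) 23 (2014), 361--415.

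\bibitem[Ser80]{Ser80} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem[Tit66]{Tit66} J. Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter \'etendus}, J. Algebra 4 (1966), 96--116.

\end{thebibliography}

\end{document}
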